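\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{\textbf{Domain of the Margenau--Hill Probability Mass Function for Every Spin}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For spin $1/2$, the Margenau--Hill distribution of the three spin components is known to be a probability mass function exactly on an octahedron in the Bloch ball. The corresponding domain is determined here for every spin $j$. It is a triangle for $j=1$, a triangle for $j=2$, a single pure state for $j=3$, and empty for every other $j>1/2$. The obstruction does not depend on how three operators are ordered. Unless $j\in\{1/2,1,2,3\}$, there is no state whose three bivariate Margenau--Hill distributions are the marginals of any trivariate probability distribution. For the four exceptional spins, the states admitting such a distribution are also found explicitly.
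\end{abstract}

\section{INTRODUCTION}

Quasiprobability distributions describe noncommuting observables in the language of classical statistics, at the price of sometimes taking negative values \cite{wigner,hillery}. The distribution of Margenau and Hill \cite{mh}, which is the real part of the Kirkwood--Dirac distribution, is well suited to spin. It lives on the actual measurement outcomes, and for two observables it is experimentally accessible \cite{lostaglio}. Chandler et al.\ \cite{chandler} derived it for spin $1/2$. Bharath, Sirsi and Usha Devi \cite{source} showed that for the three components of a spin $1/2$ it is nonnegative exactly when the Bloch vector lies in the octahedron $|p_1|+|p_2|+|p_3|\le1$.

Higher spins have been approached in several ways. The distribution was constructed for arbitrary $j$ in \cite{ramachandran} and written out for $j=1$ in \cite{sirsi}; the spin-$1$ triangle below can also be extracted from the latter formulas. Smitha Rao, Sirsi and Bharath \cite{rao} extended the octahedron to a polytope when $2j+1$ is a prime power, but they replaced the spin components by operators built from mutually unbiased bases. Other work concerns Kirkwood--Dirac positivity for two spin components \cite{debievre,langrenez} and unsharp observables \cite{vasudevrao,patra}. Recently Luis \cite{luis} found three oblique directions for which the bivariate distributions of a qubit have no joint distribution in any state. To our knowledge the domain for the three Cartesian components has not been determined for any $j>1$.

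Let $J_1,J_2,J_3$ be the components of a spin $j\ge1/2$, so that
\begin{equation}\label{casimir}
[J_1,J_2]=iJ_3\ \text{ (and cyclically)},\qquad J_1^2+J_2^2+J_3^2=c:=j(j+1).
\end{equation}
We ask two questions. For which states is the trivariate Margenau--Hill distribution a probability mass function? And for which states does \emph{some} probability mass function reproduce the three bivariate Margenau--Hill distributions? The second is a marginal problem of the kind studied by Fine \cite{fine} and by Halliwell and Yearsley \cite{halliwell}. It involves no choice of ordering for products of three operators.

We answer both questions for all $j$. In each case such states exist precisely for $j=1/2,1,2,3$. For integer $j$ the answer to the first question is simple to state. If states are written as harmonic polynomials of degree $j$ in three variables, the domain consists of the mixtures of square-free monomials. There are three such monomials of degree $1$, three of degree $2$, one of degree $3$, and none beyond.

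The proof begins by showing that the classical variates must satisfy $X_1^2+X_2^2+X_3^2=c$. Kurzy\'nski et al.\ \cite{kurzynski} postulated this relation for hidden variable models. They showed that it has no solution when $2j\equiv3\pmod4$, or for certain integers $j=12,15,19,\dots$. Infinitely many spins pass their test, including most integer spins, and the main work here is to exclude all but four of them. We do so by playing two exact moment identities against a count of the zeros of Majorana's polynomial \cite{majorana}.

Section 2 collects the facts about spin-$j$ states that we need. Section 3 derives the domains and ends with the full statement. Section 4 discusses other correspondence rules.

\section{SPIN-$j$ DENSITY MATRIX}

Let $\Lambda=\{-j,-j+1,\dots,j\}$, and let $P^a_x$ be the eigenprojector of $J_a$ for $x\in\Lambda$. We realize state vectors as forms of degree $2j$ in two variables $u,v$ \cite{majorana}, with orthonormal basis and operators
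\[
|x\rangle=\frac{u^{j+x}v^{j-x}}{\sqrt{(j+x)!\,(j-x)!}},\qquad J_1|x\rangle=x|x\rangle,\qquad
J_+=J_2+iJ_3=u\partial_v,\qquad J_-=J_2-iJ_3=v\partial_u .
\]
Thus $\langle x+1|J_+|x\rangle=\sqrt{c-x(x+1)}$. The unit eigenvector $\varphi_y$ of $J_2$ with eigenvalue $y$ is a real multiple of $(u+v)^{j+y}(u-v)^{j-y}$. The overlaps $\langle x|\varphi_y\rangle$ can vanish, but only in the classically allowed region.

\begin{lemma}\label{overlap}
If $m,y\in\Lambda$, $m\ge0$ and $\langle m|\varphi_y\rangle=0$, then $m^2+y^2\le c$.
\end{lemma}
\begin{proof}
Let $\chi$ be the part of $\varphi_y$ with $x>m$. The matrix $J_2$ is tridiagonal with nonzero off-diagonal entries, so $\chi=0$ would force $\varphi_y=0$. Hence $\chi\ne0$. The rest of $\varphi_y$ has $x\le m-1$, so $\langle\chi|J_2|\chi\rangle=\langle\chi|J_2|\varphi_y\rangle=y\|\chi\|^2$. By the Cauchy--Schwarz inequality and \eqref{casimir},
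\[
y^2\|\chi\|^2\le\langle\chi|J_2^2|\chi\rangle\le\langle\chi|(c-J_1^2)|\chi\rangle\le(c-m^2)\|\chi\|^2 .\qedhere
\]
\end{proof}

The quarter turns $e^{i\pi J_a/2}$ act on $(J_1,J_2,J_3)$ by signed permutations. So does complex conjugation in the basis $|x\rangle$, which fixes $J_1,J_2$ and reverses $J_3$. Together they produce all $48$ signed permutations. By Schur's lemma this gives an action of the full symmetry group of the cube on density matrices. We call a state \emph{cubic} if it is invariant under this action. Writing $\rho_{xx'}=\langle x|\rho|x'\rangle$, a cubic state satisfies
\begin{equation}\label{cubic}
\rho_{xx'}\in\mathbb R,\qquad \rho_{xx'}=0\ \text{ unless } x-x'\in4\mathbb Z .
\end{equation}

For $j=1,2,3$ we also use harmonic polynomials of degree $j$ in $\xi_1,\xi_2,\xi_3$, with $J=-i\,\xi\times\nabla$. Let $e_1,e_2,e_3$ be the normalized monomials
\[
\xi_1,\ \xi_2,\ \xi_3\quad(j=1),\qquad\qquad \xi_2\xi_3,\ \xi_3\xi_1,\ \xi_1\xi_2\quad(j=2).
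\]
Put $E_{ab}=|e_a\rangle\langle e_b|$, $\Pi=E_{11}+E_{22}+E_{33}$ and $L_a=P^a_1-P^a_{-1}$. Direct differentiation gives $L_a=\Pi J_a\Pi$ and
\begin{equation}\label{L}
L_1=\pm i(E_{32}-E_{23}),\qquad L_1^2=\Pi-E_{11},\qquad L_1L_2=-E_{21},\qquad P^1_x=\tfrac12(L_1^2+xL_1)\quad(x=\pm1),
\end{equation}
together with the cyclic permutations. The upper sign in $L_1$ holds for $j=1$ and the lower sign for $j=2$. A state supported on the range of $\Pi$ is determined by the real parameters
\begin{equation}\label{param}
\lambda_a=\langle e_a|\rho|e_a\rangle,\qquad \kappa_{ab}=\re\langle e_a|\rho|e_b\rangle\quad(a\ne b),\qquad h_a=\Tr\rho J_a=\Tr\rho L_a .
\end{equation}
For $j=1/2$ we use the Bloch vector $p_a=2\Tr\rho J_a$.

\section{DOMAIN OF DISTRIBUTION FOR SPIN-$j$ ASSEMBLY}

The Margenau--Hill rule replaces $e^{i(t_1X_1+t_2X_2+t_3X_3)}$ by the average of the six ordered products of the operators $e^{it_aJ_a}$. The expectation of this average is the Fourier transform of the real function
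\begin{equation}\label{W}
W_\rho(x_1,x_2,x_3)=\frac16\sum_{\pi\in S_3}\Tr\Big(\rho\,P^{\pi(1)}_{x_{\pi(1)}}P^{\pi(2)}_{x_{\pi(2)}}P^{\pi(3)}_{x_{\pi(3)}}\Big)
\end{equation}
on $\Lambda^3$. Its bivariate marginals are
\begin{equation}\label{q}
q_{ab}(x,y)=\re\Tr(\rho P^a_xP^b_y),\qquad a\ne b .
\end{equation}
A random vector $X=(X_1,X_2,X_3)$ in $\Lambda^3$ is said to \emph{match} $\rho$ if $\Pr(X_a=x,X_b=y)=q_{ab}(x,y)$ for all $a\neq b$ and all $x,y$. The two domains are
\[
\cD_j=\{\rho:\ W_\rho\ge0\},\qquad \cE_j=\{\rho:\ \text{some random vector matches }\rho\}.
\]
Both are convex, and $\cD_j\subset\cE_j$.

\begin{lemma}\label{sphere}
If $X$ matches $\rho$, then $X_1^2+X_2^2+X_3^2=c$ with probability one.
\end{lemma}
\begin{proof}
Each monomial in $(\sum_aX_a^2-c)^2$ involves at most two of the variates. By \eqref{q} its expectation is
\[
\Tr\rho\Big(\sum_aJ_a^4+\sum_{a<b}(J_a^2J_b^2+J_b^2J_a^2)-2c\sum_aJ_a^2+c^2\Big)=\Tr\rho\Big(\sum_aJ_a^2-c\Big)^2=0 .\qedhere
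\]
\end{proof}

\subsection*{The spins $1/2$, $1$, $2$ and $3$}

For $j=1/2$ put $\epsilon_a=2x_a=\pm1$. The real functions on $\Lambda^3$ with marginals \eqref{q} are
\[
\tfrac18(1+\epsilon\cdot p+\theta\,\epsilon_1\epsilon_2\epsilon_3),\qquad\theta\in\mathbb R .
\]
The function $W_\rho$ has $\theta=0$, which gives the octahedron of \cite{source}. Some choice of $\theta$ gives a nonnegative function if and only if $2+(\epsilon+\epsilon')\cdot p\ge0$ whenever $\epsilon$ and $\epsilon'$ differ in an odd number of places. This says that $|p_a|+|p_b|\le1$ for all $a\ne b$.

For $j=1,2,3$ we first exhibit states in $\cD_j$.

\begin{lemma}\label{monomial}
Let $\rho$ be the pure state given by a square-free monomial in $\xi_1,\xi_2,\xi_3$. Then the real part of each of the six traces in \eqref{W} is the uniform distribution on the sign changes of one triple $(x_1,x_2,x_3)$, the same triple for all six.
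\end{lemma}
\begin{proof}
The half turn about any axis fixes $\rho$ and reverses the other two spin components. Complex conjugation of polynomials in $\xi$ fixes $\rho$ and reverses all three. So the real part of each trace is even in every $x_a$. Summing over sign changes replaces $P^a_x$ by the eigenprojector of $J_a^2$ for $x^2$. The monomial is an eigenvector of each $J_a^2$, with eigenvalue $d_a^2$, where $d_a$ is its degree in the two variables other than $\xi_a$. The sum is therefore $1$ at $(d_1,d_2,d_3)$ and $0$ at every other nonnegative triple.
\end{proof}

For $j=1$, Lemma \ref{sphere} confines $X$ to the permutations of $(\pm1,\pm1,0)$. From \eqref{L} and $P^a_0=E_{aa}$ we obtain, for $x,y=\pm1$,
\begin{equation}\label{qodd}
q_{12}(x,y)=\tfrac18(2\lambda_3+xh_1+yh_2-2xy\kappa_{12}),
\end{equation}
as well as $q_{12}(0,y)=\frac14(2\lambda_1+yh_2)$ and $q_{12}(0,0)=0$. The other entries follow by permuting the axes. The assignment $\Pr(X=(x,y,0))=q_{12}(x,y)$, with its cyclic permutations, reproduces all these marginals. So $\rho\in\cE_1$ if and only if \eqref{qodd} and its cyclic permutations are nonnegative.

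For $j=2$, the vector $X$ is confined to the permutations of $(\pm2,\pm1,\pm1)$. Hence $\rho$ annihilates the three vectors $3\xi_a^2-|\xi|^2$, on which $J_a=0$. These span the kernel of $\Pi$, so $\rho=\Pi\rho\Pi$, and \eqref{qodd} holds again.

Since $J_a^2e_a=4e_a$, we have $P^a_{\pm2}\Pi=\frac12(1\pm J_a/2)E_{aa}$. The three vectors $J_ae_a$ are $i$ times real polynomials. They are orthogonal to the range of $\Pi$, have norm $2$ and sum to zero, so their mutual inner products equal $-2$. It follows that, for $x,y=\pm1$,
\[
q_{12}(2x,y)=\tfrac18(2\lambda_1+yh_2),\qquad q_{12}(2x,2y)=-\tfrac18xy\,\kappa_{12}.
\]
Membership in $\cE_2$ therefore requires $\kappa_{12}=0$ and $|h_1|+|h_2|\le2\lambda_3$, and cyclically. Conversely, if $\rho=\Pi\rho\Pi$ satisfies these conditions, then
\[
\Pr(X=(x,y,\pm2))=\tfrac1{16}(2\lambda_3+xh_1+yh_2),\qquad x,y=\pm1,
\]
and its cyclic permutations define a matching vector.

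Now let $j=1$ or $2$, let $\rho\in\cD_j$, and let $X$ have the law $W_\rho$. Put $\ell(x)=x$ for $x=\pm1$ and $\ell(x)=0$ otherwise. By Lemma \ref{sphere}, $\ell(X_1)\ell(X_2)\ell(X_3)=0$. By \eqref{L}, the average of the six ordered products of $L_1,L_2^2,L_3^2$ is $L_1/6$, and that of $L_1,L_2,L_3^2$ is $-(E_{12}+E_{21})/3$. Therefore
\[
0=\E[\ell(X_1)\ell(X_2)^2\ell(X_3)^2]=\tfrac16h_1,\qquad
0=\E[\ell(X_1)\ell(X_2)\ell(X_3)^2]=-\tfrac23\kappa_{12},
\]
and cyclically. Thus $\rho=\sum_a\lambda_aE_{aa}$. By Lemma \ref{monomial} and convexity, every such state lies in $\cD_j$.

For $j=3$, the vector $X$ is confined to $(\pm2,\pm2,\pm2)$, so the range of $\rho$ lies in the eigenspace $J_a^2=4$ for each $a$. For $a=3$ this eigenspace is spanned by $\xi_1\xi_2\xi_3$ and $\xi_3(\xi_1^2-\xi_2^2)$. The three eigenspaces meet only in the line through $\xi_1\xi_2\xi_3$. With Lemma \ref{monomial}, this shows that $\cD_3=\cE_3$ consists of this one state.

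\subsection*{Moment identities}

From now on $j$ is arbitrary and $\cE_j$ is assumed nonempty. If $X$ matches $\rho$, then any signed permutation of $X$ matches the correspondingly transformed state. Averaging over the $48$ symmetries, we may assume that \emph{$\rho$ is cubic and the law of $X$ is invariant under signed permutations}. Put $Y_a=X_a^2$, so that $Y_1+Y_2+Y_3=c$, and define
\[
S=Y_1Y_2+Y_2Y_3+Y_3Y_1,\qquad \alpha=\E S,\qquad\beta=\E[Y_1Y_2Y_3],\qquad\gamma=\E S^2 .
\]
We also put
\begin{align*}
B(x)&=5x^4-(6c-7)x^2+c(c-2),\\
T&=Y_1^2-(2c+5)Y_1+c(c+2)-8Y_2Y_3,\\
\tau_n&=\tfrac14\langle n+2|J_+^4|n-2\rangle\,\rho_{n-2,n+2},
\end{align*}
with $\tau_n=0$ unless both $n\pm2$ lie in $\Lambda$. The notation $\E[F;X_1=x]$ means $\E[F\,1_{\{X_1=x\}}]$.

\begin{lemma}\label{rows}
For every $x\in\Lambda$,
\begin{align}
\E[T;X_1=x]&=2(\tau_{x+2}+\tau_{x-2}),\label{row2}\\
B(x)\,\rho_{xx}&=2(3x-5)\,\tau_{x-2}-2(3x+5)\,\tau_{x+2}.\label{row3}
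\end{align}
\end{lemma}
\begin{proof}
As $\rho$ and $\varphi_y$ are real, $q_{12}(x,y)=\langle x|\rho|\varphi_y\rangle\langle\varphi_y|x\rangle$. On the event $X_1=x$ we have $Y_2-Y_3=2X_2^2+x^2-c$. The corresponding operator is $2J_2^2+x^2-c=D+\Delta$, where $D=\frac12(J_+^2+J_-^2)$ and $\Delta=x^2-J_1^2$. Hence
\[
\E[(Y_2-Y_3)^l;X_1=x]=\langle x|\rho\,(D+\Delta)^l|x\rangle .
\]
Here $\Delta|x\rangle=0$, and by \eqref{cubic} the terms with an odd number of factors $D$ contribute nothing. Only $D^2$ survives for $l=2$, and only $D\Delta D+\Delta D^2$ for $l=3$. We use
\[
\langle n+1|J_+^2|n-1\rangle^2=\delta(n):=(c-n^2)^2-n^2 ,
\]
noting that $\delta(x\pm1)=0$ when $x\pm2\notin\Lambda$.

For $l=2$ we get
\begin{align*}
\E[(Y_2-Y_3)^2;X_1=x]&=\tfrac14\big(\delta(x+1)+\delta(x-1)\big)\rho_{xx}+\tau_{x+2}+\tau_{x-2}\\
&=\tfrac12\big(x^4+(5-2c)x^2+c(c-2)\big)\rho_{xx}+\tau_{x+2}+\tau_{x-2}.
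\end{align*}
Since $(Y_2-Y_3)^2=(c-Y_1)^2-4Y_2Y_3$ and $\rho_{xx}=\Pr(X_1=x)$, this is \eqref{row2}.

For $l=3$ the expectation vanishes, by the symmetry between $X_2$ and $X_3$. The eigenvalues of $\Delta$ on $|x\pm2\rangle$ and $|x\pm4\rangle$ are $\mp4x-4$ and $\mp8x-16$. Therefore
\[
0=\big((x-1)\delta(x-1)-(x+1)\delta(x+1)\big)\rho_{xx}+(12x-20)\tau_{x-2}-(12x+20)\tau_{x+2}.
\]
The coefficient of $\rho_{xx}$ equals $-2B(x)$, which gives \eqref{row3}.
\end{proof}

Eliminating the $\tau_n$ leaves relations among classical moments alone.

\begin{lemma}\label{moments}
The moments satisfy
\begin{align}
72\beta&=(4c+156)\alpha-35c^2-12c,\label{R1}\\
80\gamma&=(20c^2+392c-1644)\alpha-85c^3+307c^2+156c.\label{R2}
\end{align}
Consequently $\alpha<c^2/4+c$ whenever $c\ge18$.
\end{lemma}
\begin{proof}
Multiply \eqref{row3} by $f(x)$ and \eqref{row2} by $g(x)$, and sum over $x$. The right sides agree if
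\[
(3n+1)f(n+2)-(3n-1)f(n-2)=g(n+2)+g(n-2)\quad\text{for all }n .
\]
This holds for $f=x^2$, $g=13x^2-48$, where both sides are $26n^2+8$. It also holds for $f=x^4$, $g=25x^4-480x^2+1536$, where both sides are $50n^4+240n^2+32$. Thus
\begin{equation}\label{fg}
\E[Y_1B(X_1)]=\E[(13Y_1-48)T],\qquad \E[Y_1^2B(X_1)]=\E[(25Y_1^2-480Y_1+1536)T].
\end{equation}
Permutation symmetry and Newton's identities give
\[
3\E Y_1=c,\quad 3\E Y_1^2=c^2-2\alpha,\quad 3\E Y_1^3=c^3-3c\alpha+3\beta,\quad 3\E Y_1^4=c^4-4c^2\alpha+2\gamma+4c\beta ,
\]
as well as $3\E[Y_2Y_3]=\alpha$ and $3\E[Y_1^2Y_2Y_3]=c\beta$. Hence
\begin{align*}
3\E T&=2c^2+c-10\alpha,\\
3\E[Y_1T]&=-3c^2+(c+10)\alpha-21\beta,\\
3\E[Y_1^2T]&=-3c^3+11c\alpha-(10c+15)\beta+2\gamma,\\
3\E[Y_1B(X_1)]&=5c^2-(3c+14)\alpha+15\beta,\\
3\E[Y_1^2B(X_1)]&=5c^3-(4c^2+17c)\alpha+(2c+21)\beta+10\gamma .
\end{align*}
The first equation in \eqref{fg} now becomes \eqref{R1}. The second becomes
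\[
10\gamma=20c^3-1128c^2-384c+(5040+47c-c^2)\alpha+(63c-2421)\beta ,
\]
and eliminating $\beta$ by \eqref{R1} gives \eqref{R2}.

Since $\gamma\ge\alpha^2$, equation \eqref{R2} implies $F(\alpha)\le0$, where
\[
F(t)=80t^2-(20c^2+392c-1644)t+85c^3-307c^2-156c .
\]
At $t=c^2/4+c$ we have $F(t)=c(c-12)(7c-124)$ and $F'(t)=20c^2-232c+1644$. Both are positive for $c\ge18$. As $F$ is convex, $\alpha<c^2/4+c$.
\end{proof}

As a check, \eqref{R1} and \eqref{R2} hold for the four spins already treated. There $\gamma=\alpha^2$, and $(c,\alpha,\beta)$ equals $(\frac34,\frac3{16},\frac1{64})$, $(2,1,0)$, $(6,9,4)$ or $(12,48,64)$.

\subsection*{The remaining spins}

Let $m\ge0$ be the largest value that $X_1$ takes with positive probability. By symmetry $|X_a|\le m$ for all $a$, so $\rho P^a_x=0$ for $|x|>m$. We study the nonzero vector
\[
\psi=\rho|m\rangle .
\]
Let $r$ be the largest $|y|$ for which $\langle\varphi_y|\psi\rangle\ne0$. For such a $y$, either $q_{12}(m,y)\ne0$ or $\langle m|\varphi_y\rangle=0$. Lemma \ref{sphere} in the first case, and Lemma \ref{overlap} in the second, give $y^2\le c-m^2$. Hence
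\begin{equation}\label{r}
r\le m,\qquad r^2\le c-m^2 .
\end{equation}
Put $k=j-m$ and $s=j-r$, which are nonnegative integers, and $\nu=m-2s$.

The form $\psi$ involves only the $|x\rangle$ with $|x|\le m$, so it is divisible by $(uv)^k$. It involves only the $\varphi_y$ with $|y|\le r$, so it is divisible by $(u^2-v^2)^s$. By \eqref{cubic}, $\psi(u,iv)=i^k\psi(u,v)$, so it is divisible by $(u^2+v^2)^s$ as well. Therefore
\begin{equation}\label{factor}
\psi=(uv)^k(u^4-v^4)^s\,G(u,v),\qquad \deg G=2j-2k-4s=2\nu\ge0 .
\end{equation}
The form $G$ is a polynomial in $u$ and $v^4$, and its coefficient of $u^{2\nu}$ is nonzero because $\rho_{mm}>0$. We show first that $G$ has too small a degree to contain any other term.

\begin{lemma}\label{nu}
We have $\nu\le3/2$.
\end{lemma}
\begin{proof}
Suppose that $\nu\ge2$, that is, $2r\ge2j+2-m$. The two inequalities in \eqref{r} give
\[
3m\ge2j+2,\qquad 5m^2\le4(j+1)(m-1).
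\]
Hence $m>1$ and $4(j+1)\ge5m^2/(m-1)>5(m+1)$. So $(2j+2)/3\le m<(4j-1)/5$, which forces $j>13/2$ and $c>48$. Moreover
\[
m^2<\frac{(4j-1)^2}{25}=\frac{16c-24j+1}{25}<\mu:=\frac{16c}{25}-4 .
\]
Every $Y_a$ is thus less than $\mu$. Using \eqref{R1},
\[
0\le72\,\E\prod_a(\mu-Y_a)=72\mu^2(\mu-c)+(72\mu-4c-156)\,\alpha+35c^2+12c .
\]
The coefficient of $\alpha$ is positive for $c>48$. By Lemma \ref{moments}, the right side is at most
\[
72\mu^2(\mu-c)+18\mu c(c+4)-c^3-8c^2-144c=-\frac{1513}{15625}c^3-\frac{11984}{625}c^2+\frac{15696}{25}c-4608 .
\]
For $c>48$ the quadratic term alone outweighs the linear term. The expression is therefore negative, a contradiction.
\end{proof}

\begin{proposition}\label{main}
If $j\ge1/2$ and $\cE_j$ is nonempty, then $j\in\{1/2,1,2,3\}$.
\end{proposition}
\begin{proof}
By Lemma \ref{nu}, $\nu\in\{0,\frac12,1,\frac32\}$ and $G$ is a multiple of $u^{2\nu}$. We have $m=2s+\nu$, $j=m+k$ and $r=k+s+\nu$. The first inequality in \eqref{r} says that $k\le s$. The second says that
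\[
s(2k+2-2\nu-s)+k+\nu-\nu^2\ge0 .
\]
If $s\ge2k+3-2\nu$, the left side is at most $-(k+3-3\nu+\nu^2)<0$. Consequently
\begin{equation}\label{range}
k\le s\le2k+2-2\nu .
\end{equation}

By \eqref{factor}, $\psi$ is a multiple of $u^{j+m}v^k-s\,u^{j+m-4}v^{k+4}+\cdots$. Put $K=(k+1)(k+2)(k+3)(k+4)$. Since $J_+^4=u^4\partial_v^4$,
\[
\tau_{m-2}=\tfrac14\langle m|J_+^4|\psi\rangle=-\tfrac14sK\rho_{mm},\qquad\tau_{m+2}=0 .
\]
Insert these in \eqref{row3} at $x=m$, divide by $-\rho_{mm}$, and use $c=(m+k)(m+k+1)$. This yields
\begin{equation}\label{dioph}
4(2k+1)m^3-6m^2-2(2k+1)(k^2+k-1)m-(k-1)k(k+1)(k+2)=\tfrac12s(3m-5)K .
\end{equation}
The identity $2s(3m-5)=m(6s-5)+5\nu$ shows that the right side is at least $\frac14Km(6s-5)$. We now go through the values of $k$.

\emph{The case $k\ge3$.} The left side of \eqref{dioph} is less than $4(2k+1)m^3$. The function $(2s+\frac32)^2/(6s-5)$ is increasing for $s\ge3$, so \eqref{range} gives
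\[
\frac{K}{16(2k+1)}<\frac{m^2}{6s-5}\le\frac{(4k+\frac{11}2)^2}{12k+7}<\frac{4k+10}{3}.
\]
Thus $3K<32(2k+1)(2k+5)$. But with $k=3+t$ and $t\ge0$,
\[
3K\ge2520+1914t+537t^2>2464+1152t+128t^2=32(2k+1)(2k+5).
\]
So this case does not occur.

\emph{The case $k=2$.} Equation \eqref{dioph} gives $20m^3-6m^2-50m>90m(3m-3\nu-5)$, that is,
\[
10m^2-138m+200+135\nu>0 .
\]
By \eqref{range}, $4+\nu\le m\le12-3\nu$. At the two endpoints this convex function of $m$ equals $10\nu^2+77\nu-192$ and $90\nu^2-171\nu-16$. Both are negative for $0\le\nu\le3/2$, so this case does not occur either.

\emph{The case $k=1$.} Equation \eqref{dioph} reads $m(2m+1)(m-1)=10s(3m-5)$. The range \eqref{range} leaves ten possibilities:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccccccc}
m&2&\frac52&3&\frac72&4&\frac92&5&6&\frac{13}2&8\\
s&1&1&1&1&2&2&2&3&3&4\\ \hline
\text{left side}&10&\frac{45}2&42&70&108&\frac{315}2&220&390&\frac{1001}2&952\\
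\text{right side}&10&25&40&55&140&170&200&390&435&760
\end{array}
\]
Hence $m=2$ or $6$, and $j=3$ or $7$.

\emph{The case $k=0$.} Here $j=2s+\nu$ with $0\le s\le2-2\nu$, so $j\in\{\frac12,1,2,\frac52,4\}$.

It remains to exclude $j=5/2$, $4$ and $7$. For each of these spins, the equation of Lemma \ref{sphere} has a single solution in $\Lambda^3$ up to order and signs. This fixes $\alpha$ and $\beta$, and \eqref{R1} fails:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|cc|cc}
j&\text{solution}&\alpha&\beta&72\beta&(4c+156)\alpha-35c^2-12c\\ \hline
\frac52&(\frac52,\frac32,\frac12)&\frac{259}{16}&\frac{225}{64}&\frac{2025}8&\frac{2457}8\\
4&(4,2,0)&64&0&0&864\\
7&(6,4,2)&784&2304&165888&187488
\end{array}
\]
This completes the proof.
\end{proof}

Together with the calculations for low spin, Proposition \ref{main} gives the complete description of both domains.

\begin{theorem}
Let $j\ge1/2$. If $j\notin\{1/2,1,2,3\}$, then $\cD_j$ and $\cE_j$ are empty. In the other cases they are as follows, with the parameters \eqref{param} and with each condition imposed for all cyclic permutations of the axes.
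\begin{itemize}
\item For $j=1/2$, $\cD_j$ is the octahedron $|p_1|+|p_2|+|p_3|\le1$, and $\cE_j$ is the rhombic dodecahedron $|p_1|+|p_2|\le1$.
\item For $j=1$, $\cD_j$ is the triangle of mixtures of $\xi_1,\xi_2,\xi_3$. The set $\cE_j$ consists of the states with $2\lambda_3+xh_1+yh_2-2xy\kappa_{12}\ge0$ for all $x,y=\pm1$.
\item For $j=2$, $\cD_j$ is the triangle of mixtures of $\xi_2\xi_3,\xi_3\xi_1,\xi_1\xi_2$. The set $\cE_j$ consists of the states supported on the span of these vectors with $\kappa_{12}=0$ and $|h_1|+|h_2|\le2\lambda_3$.
\item For $j=3$, both sets consist of the single pure state $\xi_1\xi_2\xi_3$. Its distribution is uniform on the eight points $(\pm2,\pm2,\pm2)$.
\end{itemize}
\end{theorem}

For $j=1,2,3$, the variates with law $W_\rho$ are independent exactly at the vertices of $\cD_j$. Indeed, independent variates whose squares have a constant sum must each have a constant square, and this happens only at a vertex. At a vertex, Lemma \ref{monomial} gives a product distribution.

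\section{CONCLUDING REMARKS}

The octahedron of \cite{source} is the first term of a sequence that stops: an octahedron, two triangles and a point. For every other spin, negativity is present in every state, pure or mixed.

No change in the treatment of triple products can remove it. Any correspondence rule with the bivariate marginals \eqref{q} has its domain inside $\cE_j$. Consider in particular any real combination, with total weight one, of the real parts of the six traces in \eqref{W}. It has these marginals. It is nonnegative on the monomial states by Lemma \ref{monomial}, and on the maximally mixed state of spin $1/2$, where each real part equals $1/8$. So each of these rules has a nonempty domain exactly for $j=1/2,1,2,3$. It also follows that, for all other spins, no state has a nonnegative Kirkwood--Dirac distribution for the three components, in any order.

The Wigner--Weyl rule behaves differently, although \cite{source} attributes the octahedron to it as well. The states for which $\Tr\rho\,e^{it\cdot J}$ is a characteristic function form a closed, convex and rotation-invariant set. If this set were nonempty, it would contain the maximally mixed state. Schwonnek and Werner \cite{schwonnek} proved that the Wigner distribution of Hermitian matrices in a state of full rank is positive only if the matrices commute. The Wigner--Weyl domain is therefore empty for every $j\ge1/2$.

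Our argument uses a definite value of $j$ and orthogonal axes, both through Lemma \ref{sphere}. It does not cover oblique axes or assemblies that mix several values of $j$, and it gives no estimate of the smallest negativity attainable at large spin.

\begin{thebibliography}{99}
\bibitem{wigner} E.~Wigner. On the quantum correction for thermodynamic equilibrium. \emph{Phys. Rev.} 40:749, 1932.
\bibitem{hillery} M.~Hillery, R.~F. O'Connell, M.~O. Scully and E.~P. Wigner. Distribution functions in physics: fundamentals. \emph{Phys. Rep.} 106:121, 1984.
\bibitem{mh} H.~Margenau and R.~N. Hill. Correlation between measurements in quantum theory. \emph{Prog. Theor. Phys.} 26:722, 1961.
\bibitem{lostaglio} M.~Lostaglio, A.~Belenchia, A.~Levy, S.~Hern\'andez-G\'omez, N.~Fabbri and S.~Gherardini. Kirkwood--Dirac quasiprobability approach to the statistics of incompatible observables. \emph{Quantum} 7:1128, 2023.
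\bibitem{chandler} C.~Chandler, L.~Cohen, C.~Lee, M.~O. Scully and K.~W\'odkiewicz. Quasi-probability distribution for spin-1/2 particles. \emph{Found. Phys.} 22:867, 1992.
\bibitem{source} K.~Bharath, S.~Sirsi and A.~R. Usha Devi. Geometrical domain of spin-1/2 probability mass function. arXiv:0711.3617, 2007.
\bibitem{ramachandran} G.~Ramachandran, A.~R. Usha Devi, P.~Devi and S.~Sirsi. Quasi-probability distributions for arbitrary spin-$j$ particles. \emph{Found. Phys.} 26:401, 1996.
\bibitem{sirsi} S.~Sirsi. Squeezing in multivariate spin systems. arXiv:quant-ph/0509080, 2005.
\bibitem{rao} H.~S. Smitha Rao, S.~Sirsi and K.~Bharath. Joint quasiprobability distribution on the measurement outcomes of MUB-driven operators. arXiv:2101.08109, 2021.
\bibitem{debievre} S.~De Bi\`evre. Kirkwood--Dirac nonclassicality, support uncertainty and complete incompatibility. arXiv:2106.10017, 2021.
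\bibitem{langrenez} C.~Langrenez, D.~R.~M. Arvidsson-Shukur and S.~De Bi\`evre. Characterizing the geometry of the Kirkwood--Dirac positive states. arXiv:2306.00086, 2023.
\bibitem{vasudevrao} S.~Vasudevrao, H.~S. Karthik, I.~Reena, Sudha and A.~R. Usha Devi. Margenau--Hill operator valued measures and joint measurability. arXiv:2111.13934, 2021.
\bibitem{patra} P.~Patra and A.~K. Pan. Margenau--Hill distribution as a necessary and sufficient signature of measurement incompatibility. arXiv:2609.37144, 2026.
\bibitem{luis} A.~Luis. Quantum tests via inequalities for joint statistics. arXiv:2607.12591, 2026.
\bibitem{fine} A.~Fine. Hidden variables, joint probability, and the Bell inequalities. \emph{Phys. Rev. Lett.} 48:291, 1982.
\bibitem{halliwell} J.~J. Halliwell and J.~M. Yearsley. Negative probabilities, Fine's theorem and linear positivity. arXiv:1210.6870, 2012.
\bibitem{kurzynski} P.~Kurzy\'nski, W.~Laskowski, A.~Ko{\l}odziejski, K.~F. P\'al, J.~Ryu and T.~V\'ertesi. Disproving hidden variable models with spin magnitude conservation. arXiv:1806.06637, 2018.
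\bibitem{majorana} E.~Majorana. Atomi orientati in campo magnetico variabile. \emph{Nuovo Cimento} 9:43, 1932.
\bibitem{schwonnek} R.~Schwonnek and R.~F. Werner. The Wigner distribution of $n$ arbitrary observables. arXiv:1802.08342, 2018.
\end{thebibliography}

\end{document}
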